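\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Of}{\mathcal O}
\newcommand{\Rf}{\mathcal R}
\newcommand{\Qf}{\mathcal Q}
\newcommand{\Lf}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Div}{Div}
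\DeclareMathOperator{\PDiv}{PDiv}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Lifting of arbitrary morphisms]{Lifting of arbitrary morphisms to quotient presentations of normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We classify the liftings of a morphism between normal varieties to given quotient presentations in terms of pullbacks of Weil divisors. The varieties need not be toric, no Cox ring has to be finitely generated, and the image may lie in the singular locus. The existence of a lifting is governed by the lattice points of finitely many convex sets. For a klt target in characteristic zero, it suffices to lift a single resolution of singularities. As an application we prove the isomorphism theorem for toric varieties without assuming normality.
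\end{abstract}
\maketitle

\section*{Introduction}
A quotient presentation $\wh X\to X$ provides a variety with homogeneous coordinates. The basic examples are the constructions of Cox \cite{Cox1} and Kajiwara \cite{Ka} for toric varieties; see \cite{AHS} for the toric theory and \cite{ADHL} for normal varieties in general. To write a morphism $f\colon X'\to X$ in such coordinates means to lift it to a morphism $\wh{X'}\to\wh X$. If $X$ is singular, there may be no lifting, or many.

Extending \cite{Cox2} and \cite{Ka}, Berchtold \cite[Theorem 2.3]{Be} showed that the equivariant liftings correspond to certain pullbacks of Weil divisors, which he called geometric. He assumes that $X$ and $X'$ are non-degenerate toric varieties and that $f(X')$ meets the torus. Berchtold and Hausen \cite[Section 6]{BH} carried this correspondence over to dominant morphisms of varieties defined by bunched rings. Later work mostly enlarges the notion of lifting. Brown and Buczy\'nski \cite{BB} and Buczy\'nski and K\c{e}dzierski \cite{BK} admit radicals, and Hochenegger and Martinengo \cite{HoM} lift morphisms of $\QQ$-factorial Mori dream spaces after passing to root stacks.

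Our main result (Theorem \ref{main}) classifies the liftings in the original sense for \emph{every} morphism of normal varieties, in every characteristic. When $f(X')$ lies in the singular locus, two new features appear. A divisor may pull back to $\infty$, and a lifting may be homogeneous without being equivariant. For a source without non-constant invertible functions the result reads as follows.

\begin{introthm}
Let $f\colon X'\to X$ be any morphism of normal varieties with $\Of(X')^*=\KK^*$, and fix quotient presentations with divisor groups $\Lambda'$ and $\Lambda$. Then the equivalence classes of homogeneous liftings of $f$ correspond bijectively to the geometric pullbacks with values in $\Lambda'\cup\{\infty\}$.
\end{introthm}

We also single out the equivariant liftings, and we determine the exact obstruction caused by invertible functions on $X'$. Theorem \ref{local} turns the existence problem into a lattice point problem at finitely many prime divisors of $X'$. For arcs in toric varieties such a description occurs in the work of Satriano and Usatine \cite{SU}, and our convex sets are local relatives of the polyhedra of Altmann and Wi\'sniewski \cite{AW}. We then characterise the targets into which all morphisms lift, both among toric varieties (Corollary \ref{hilbert}) and among klt varieties in characteristic zero (Theorem \ref{klt}). In the klt case it is enough to lift one resolution. This fails for log canonical singularities.

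Our description of quotient presentations does not refer to a torus action, so it can be used to compare two such actions. This leads to the following application.

\begin{introthm}
Two toric varieties, not necessarily normal, admit a toric isomorphism as soon as their underlying varieties are isomorphic.
\end{introthm}

The normal case is \cite[Theorem 4.1]{Be}, and the affine case is due to Demushkin \cite{De} and Gubeladze \cite{Gu}. The complete case follows from the conjugacy of maximal tori in an algebraic group, compare \cite{Dem}. The theorem contains these three results and does not even require an invariant affine cover. The difficulty is that a toric isomorphism of the normalisations need not descend.

Section 1 introduces quotient presentations of normal varieties. Section 2 states the lifting theorems and contains their toric consequences and some examples. These theorems are proved in Section 3, and the isomorphism theorem in Section 4.

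\section{Quotient Presentations of Normal Varieties}
The ground field $\KK$ is algebraically closed, of any characteristic. Varieties are integral and separated. A variety $X$ is \emph{non-degenerate} if $\Of(X)^*=\KK^*$. For normal $X$, we write $\Div(X)$ and $\PDiv(X)$ for the groups of Weil divisors and of principal divisors, and $|D|$ for the support of $D$.

Toric varieties are normal until Section 4. We use the usual notation \cite{Ful}: $\TT$ is the torus, $M$ and $N$ are its lattices of characters and one-parameter subgroups, and $U_\sigma$ is the affine chart of a cone $\sigma$. A ray $\rho\in\sigma(1)$ has primitive generator $v_\rho$ and defines the prime divisor $D_\rho$.

\begin{defi}
Let $X$ be a normal variety, and let $\PDiv(X)\subset\Lambda\subset\Div(X)$ be a subgroup such that $A:=\Lambda/\PDiv(X)$ is finitely generated. A \emph{quotient presentation with divisor group $\Lambda$} is a morphism $q\colon\wh X=\Spec_X\Rf\to X$, where $\Rf=\bigoplus_{w\in A}\Rf^w$ is a graded $\Of_X$-algebra such that
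\begin{enumerate}
\item $\Rf^0=\Of_X$, and $\Rf^{[D]}\cong\Of_X(D)$ for all $D\in\Lambda$,
\item the products $\Rf^v\otimes\Rf^w\to\Rf^{v+w}$ are isomorphisms over $X_{\rm reg}$.
\end{enumerate}
If $\Lambda=\Div(X)$, we speak of a \emph{Cox presentation}.
\end{defi}

Every such $\Lambda$ occurs, by the usual construction of the Cox sheaf \cite[1.4.2.1]{ADHL}. We do not ask $\Rf$ to be of finite type. The group scheme $H:=\Spec\KK[A]$ acts on $\wh X$ with good quotient $q$, and $q$ is an $H$-torsor over $X_{\rm reg}$.

Let $\Qf$ be the generic stalk of $\Rf$. Each $\Qf^w$ has dimension one over $\KK(X)$, so the non-zero homogeneous elements form a group $\Qf^\times$. They are rational sections of line bundles on $X_{\rm reg}$, and taking their divisors gives an exact sequence
\begin{equation}\label{seq}
1\longrightarrow\Of(X)^*\longrightarrow\Qf^\times\overset{\div}{\longrightarrow}\Lambda\longrightarrow0 .
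\end{equation}
An element $s\in\Qf^\times$ has degree $[\div s]$. It lies in $\Rf(U)$ if and only if $\div s$ is effective on $U$.

For a point $x\in X$, not necessarily closed, put
\[
\Lambda_x^+:=\{D\in\Lambda:\ D\text{ is effective near }x\},\qquad
\Lambda_x:=\{D\in\Lambda:\ x\notin|D|\}.
\]
Then $\Lambda_x$ is the group of units of the monoid $\Lambda_x^+$. The quotient $A_x:=\Lambda_x/\div\Of_{X,x}^*$ is the subgroup of $A$ consisting of the classes which are Cartier at $x$.

\begin{exam}\label{toricpres}
Let $X$ be a non-degenerate toric variety. The presentations in \cite{Be} are given by groups $\wh M\supset M$ of invariant divisors, and their divisor group is $\Lambda=\wh M+\PDiv(X)$. The algebra $\Rf(U_\sigma)$ has a basis of monomials $T^D$, where $D\in\wh M$ is effective on $U_\sigma$. The torus of $\wh X$ is $\Hom(\wh M,\KK^*)$.
\end{exam}

On a degenerate variety, a Cox presentation need not be unique. Nevertheless, each of them is compatible with each toric structure.

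\begin{lemma}\label{cox}
Let $Y$ be a toric variety, possibly degenerate, and let $\wt Y=\Spec_Y\Rf$ be any Cox presentation. Let $B$ be the Laurent polynomial ring spanned by $\Of(Y)^*$, and choose $z_\rho\in\Qf^\times$ with $\div z_\rho=D_\rho$. Then $S:=\Rf(Y)$ is the polynomial ring over $B$ in the $z_\rho$, and
\[\Rf(U_\sigma)=S[z_\rho^{-1}:\rho\notin\sigma(1)].\]
Thus $\wt Y$ is open in $\Spec S$. The torus $\Spec B[z_\rho^{\pm1}]$ preserves $\wt Y$ and the grading, and it acts on $Y$ through a surjection onto $\TT$.
\end{lemma}

\begin{proof}
The ring $B$ has the basis $\chi^m$, $m\in M_0$, where $M_0\subset M$ is the kernel of $m\mapsto\div\chi^m$. Every class is represented by an invariant divisor $D=\div z^d$. By \eqref{seq}, division by $z^d$ identifies the monomials $\chi^mz^a$ of degree $[D]$, where $m\in M_0$, with the characters of $\TT$, up to constant factors. Since $\Of(D)(U_\sigma)$ has a basis of characters, the monomials with $a_\rho\ge0$ for $\rho\in\sigma(1)$ form a basis of $\Rf(U_\sigma)$. This gives the formulae. For $D=0$ we obtain an embedding of $M$ into the lattice of monomials, and its dual is the required surjection.
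\end{proof}

\section{Lifting of Arbitrary Morphisms}
Let $f\colon X'\to X$ be a morphism of normal varieties, and let $\xi\in X$ be the image of the generic point of $X'$. Fix quotient presentations $q$ of $X$ and $q'$ of $X'$. Objects belonging to $q'$ carry a prime.

A \emph{lifting} of $f$ is a morphism $F\colon\wh{X'}\to\wh X$ with $qF=fq'$. Equivalently, it is a homomorphism $F^*\colon\Rf_\xi\to\Qf'$ which extends $f^*\colon\Of_{X,\xi}\to\KK(X')$ and maps $\Rf(U)$ into $\Rf'(f^{-1}U)$ for every open $U\ni\xi$.

We call $F$ \emph{homogeneous} if $F^*$ maps each $\Rf^w_\xi$ into some $\Qf'^{\alpha(w)}$. We call it \emph{equivariant} if $\alpha\colon A\to A'$ can be chosen to be a homomorphism; this means that $F$ is equivariant for a homomorphism $H'\to H$. Liftings $F$ and $hF$, where $h\in H(\KK)=\Hom(A,\KK^*)$, are called \emph{equivalent}.

We adjoin to $\Div(X')$ an element $\infty$ with $D+\infty=\infty$ for all $D$. We regard it as effective and put $\div0:=\infty$.

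\begin{defi}\label{gp}
A \emph{geometric pullback} for $f$ is an additive map $\phi\colon\Lambda_\xi^+\to\Div(X')\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item $\phi(\div a)=\div f^*a$ for $0\ne a\in\Of_{X,\xi}$.
\item If $D$ is effective on an open set $U\ni\xi$, then $\phi(D)$ is effective on $f^{-1}U$.
\item $\phi$ is linear on linear systems: for each $D\in\Lambda$ there are a divisor $D'\in\Div(X')$ and a $\KK$-linear map $\lambda\colon\Of_X(D)_\xi\to\KK(X')$ such that $\phi(D+\div a)=D'+\div\lambda(a)$ for all $a\neq0$.
\end{enumerate}
We call $\phi$ \emph{closed} if $\phi(D)=\infty$ whenever $\xi\in|D|$.
\end{defi}

\begin{rem}\label{closed}
A geometric pullback restricts to a group homomorphism $\Lambda_\xi\to\Div(X')$ which satisfies (ii), and (i) for units $a$. Conversely, any such homomorphism, extended by $\infty$, is a closed geometric pullback. Indeed, $f^*$ vanishes on the maximal ideal of $\Of_{X,\xi}$, which gives (i). In (iii) take $\lambda=0$ if $[D]\notin A_\xi$. Otherwise we may assume $D\in\Lambda_\xi$, and take $D'=\phi(D)$ and $\lambda=f^*$.

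If $A/A_\xi$ is finite, for instance if $f(X')$ meets $X_{\rm reg}$, then every geometric pullback is closed. For in that case a multiple of any $D\in\Lambda_\xi^+\setminus\Lambda_\xi$ lies in $\Lambda_\xi+\div a$ for some $a\in\Of_{X,\xi}$ with $f^*a=0$.
\end{rem}

By \eqref{seq}, a homogeneous lifting $F$ defines a map
\[
\phi_F\colon\Lambda_\xi^+\to\Lambda'\cup\{\infty\},\qquad \phi_F(\div s):=\div F^*s .
\]
We call $F$ \emph{closed} if $\phi_F$ is closed. For a geometric pullback $\phi$ with values in $\Lambda'\cup\{\infty\}$, let $A_\phi\subset A$ be generated by the classes $[D]$ with $\phi(D)\ne\infty$. By \ref{gp}(iii), the rule $[D]\mapsto[\phi(D)]$ for these $D$ defines a homomorphism $[\phi]\colon A_\phi\to A'$.

\begin{thm}\label{main}
Let $f\colon X'\to X$ be any morphism of normal varieties, and let $q$ and $q'$ be any quotient presentations.
\begin{enumerate}
\item If $X'$ is non-degenerate, then $F\mapsto\phi_F$ induces a bijection from the equivalence classes of homogeneous liftings onto the geometric pullbacks with values in $\Lambda'\cup\{\infty\}$.
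\item For arbitrary $X'$, each $\phi_F$ is such a geometric pullback, and each such geometric pullback $\phi$ determines a class
\[o(\phi)\in\Ext^1_\ZZ(A_\phi,\Of(X')^*).\]
There is a homogeneous lifting with $\phi_F=\phi$ if and only if $o(\phi)=0$. In this case $\Hom(A_\phi,\Of(X')^*)$ acts simply transitively on these liftings.
\item A homogeneous lifting $F$ is equivariant if and only if $[\phi_F]$ extends to a homomorphism $A\to A'$.
\end{enumerate}
\end{thm}

If $\wh{X'}$ is a normal variety, as in the toric case, the theorem also classifies the liftings which are not homogeneous. One applies it to $fq'\colon\wh{X'}\to X$ and the trivial presentation of $\wh{X'}$, for which every lifting is homogeneous.

For a toric target there is a version which uses invariant divisors only, at the price of a coarser equivalence relation.

\begin{prop}\label{toric}
Let $X$ and $\wh M$ be as in Example \ref{toricpres}, let $X'$ be non-degenerate, and let $\xi$ lie in the orbit of the cone $\tau$. Put $H_\tau:=\Hom(\wh M/(M\cap\tau^\perp),\KK^*)$. Restricting $\phi_F$ gives a bijection from the $H_\tau$-orbits of homogeneous liftings onto the additive maps $\phi\colon\wh M\cap\Lambda_\xi^+\to\Lambda'\cup\{\infty\}$ such that
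\begin{enumerate}
\item $\phi(\div\chi^m)=\div f^*\chi^m$ for $m\in M\cap\tau^\vee$,
\item if $\sigma\supset\tau$ and $D$ is effective on $U_\sigma$, then $\phi(D)$ is effective on $f^{-1}U_\sigma$,
\item linearly equivalent divisors with finite images have linearly equivalent images.
\end{enumerate}
\end{prop}

\begin{proof}
The group $H_\tau$ fixes the closure of the orbit of $\tau$ pointwise. Hence it acts on the liftings, and it does not change the divisors of the $F^*T^D$. The restriction of $\phi_F$ clearly satisfies (i)--(iii).

Conversely, let $\phi$ be given. The divisors with finite image generate a lattice $L\supset M\cap\tau^\perp$, and $\phi$ defines a homomorphism $L\to\Lambda'$. Lift it to a homomorphism $\beta\colon L\to\Qf'^\times$. On $M\cap\tau^\perp$, the maps $\beta$ and $f^*$ differ by a character with values in $\KK^*$. This character extends to $L$, so we can make them agree. Put $F^*T^D:=\beta(D)$ if $\phi(D)\neq\infty$, and $F^*T^D:=0$ otherwise.

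This is a ring homomorphism $\Rf(U_\tau)\to\Qf'$, and it extends $f^*$ by (i). It defines a lifting by (ii), since the sets $f^{-1}U_\sigma$ with $\sigma\supset\tau$ cover $X'$. It is homogeneous by (iii). Every homogeneous lifting inducing $\phi$ arises in this way. Two choices of $\beta$ differ by a character of $L/(M\cap\tau^\perp)$, which extends to an element of $H_\tau$.
\end{proof}

For $\tau=0$ we have $H_\tau=H(\KK)$, all values of $\phi$ are finite, and homogeneous liftings are equivariant. If in addition $X'$ is toric, we recover the correspondence of \cite[Theorem 2.3]{Be}.

We return to arbitrary $X$ and ask whether a lifting exists. For a prime divisor $E\subset X'$, let $x_E\in X$ be the image of its generic point. Let $P_E$ be the set of homomorphisms $\ell\colon\Lambda_\xi\to\RR$ with
\begin{align}
\ell(\div a)&=\ord_Ef^*a&&\text{for }a\in\Of_{X,\xi}^*,\label{eqs}\\
\ell(D)&\ge0&&\text{for }D\in\Lambda_\xi\cap\Lambda^+_{x_E}.\label{ineqs}
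\end{align}
It is a closed convex subset of an affine space under the finite-dimensional vector space $\Hom(A_\xi,\RR)$. Its \emph{lattice points} are the $\ell$ with values in $\ZZ$.

\begin{thm}\label{local}
In the situation of Theorem \ref{main} the following holds.
\begin{enumerate}
\item Each $P_E$ is compact. It is a single lattice point if $A_{x_E}=A_\xi$, and this is the case for all but finitely many $E$.
\item If $s_1,\dots,s_n\in\Qf^\times$ generate the $\Of_{X,x_E}$-algebra $\Rf_{x_E}$, then it suffices to require \eqref{ineqs} for those $\div s_i$ which lie in $\Lambda_\xi$. In particular, $P_E$ is then a polytope.
\item The closed geometric pullbacks correspond bijectively to the families of lattice points $\ell_E\in P_E$, via $\phi(D)=\sum_E\ell_E(D)E$.
\item If $f$ has a homogeneous lifting, or if $f$ has any lifting and $H'$ is smooth, then every $P_E$ contains a lattice point.
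\end{enumerate}
\end{thm}

\begin{coro}
Let $X'$ be non-degenerate and let $q'$ be a Cox presentation. The number of equivalence classes of closed liftings of $f$ is finite and equal to
\[\prod_E\#\{\text{lattice points of }P_E\}.\]
It is non-zero if and only if $f$ has a homogeneous lifting. In characteristic zero, it is non-zero if and only if $f$ has any lifting at all.\qed
\end{coro}

We say that $q$ has the \emph{lifting property} if every morphism from a non-degenerate normal variety $X'$ to $X$ has an equivariant lifting for some quotient presentation of $X'$. By Theorem \ref{main}, one can then use the Cox presentation whenever $\Cl(X')$ is finitely generated.

\begin{rem}\label{suff}
Suppose that $X'$ is non-degenerate, that every $P_E$ contains a lattice point, and that $A/A_\xi$ is torsion free. Then there is a closed geometric pullback $\phi$, and $A_\phi=A_\xi$ is a direct summand of $A$. By Theorem \ref{main}, $f$ has an equivariant lifting for $\Lambda'=\phi(\Lambda_\xi)+\PDiv(X')$.
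\end{rem}

\begin{coro}\label{hilbert}
Let $q$ be a Cox presentation of a toric variety $X$.
\begin{enumerate}
\item Let $\xi$ and $x_E$ lie in the orbits of $\tau$ and $\sigma$. Define $v_E\in\Hom(M\cap\tau^\perp,\ZZ)$ by $v_E(m)=\ord_Ef^*\chi^m$. Then $P_E$, with its lattice points, is isomorphic to
\[\Bigl\{a\in\RR_{\ge0}^{\sigma(1)\setminus\tau(1)}:\ \sum a_\rho v_\rho=v_E\text{ on }M\cap\tau^\perp\Bigr\}.\]
\item $q$ has the lifting property if and only if, for every cone $\sigma$, the monoid $\sigma\cap N$ is generated by the $v_\rho$ with $\rho\in\sigma(1)$.
\end{enumerate}
\end{coro}

\begin{proof}
(i) An invariant divisor which is Cartier at $\xi$ is the divisor of a character on $U_\tau$. Hence $\Lambda_\xi$ is the sum of $\div\Of_{X,\xi}^*$ and $\bigoplus_{\rho\notin\tau(1)}\ZZ D_\rho$. These two groups intersect in $\{\div\chi^m:m\in M\cap\tau^\perp\}$. So the solutions of \eqref{eqs} are given by the numbers $a_\rho=\ell(D_\rho)$, subject to $\sum a_\rho v_\rho=v_E$. By Lemma \ref{cox} and Theorem \ref{local}(ii), condition \eqref{ineqs} says that all $a_\rho\ge0$, and that $a_\rho=0$ for $\rho\notin\sigma(1)$.

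(ii) A vector $v\in\sigma\cap N$ defines a morphism $\KK\to X$ with $\tau=0$ and $v_E=v$ for $E=\{0\}$. Thus the condition is necessary. Assume that it holds, and let $f$ be arbitrary. The form $v_E$ is non-negative on $\sigma^\vee\cap\tau^\perp$, so it is the restriction of a lattice vector of $\sigma-\tau$. Adding a large multiple of $\sum_{\rho\in\tau(1)}v_\rho$, we may take this vector in $\sigma$. Hence $P_E$ contains a lattice point. Moreover, $A/A_\xi$ is the cokernel of $M\to\ZZ^{\tau(1)}$. It is torsion free, because the $v_\rho$ with $\rho\in\tau(1)$ generate a saturated sublattice of $N$. Now apply Remark \ref{suff}.
\end{proof}

A finite criterion exists far beyond the toric case. We say that $X$ is \emph{of klt type} if $(X,\Delta)$ is Kawamata log terminal for some effective $\QQ$-divisor $\Delta$. A \emph{resolution} is a projective birational morphism from a smooth variety.

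\begin{thm}\label{klt}
Let $\operatorname{char}\KK=0$, let $X$ be non-degenerate and of klt type, and let $\pi\colon Z\to X$ be a resolution. For a quotient presentation $q$ of $X$ the following are equivalent.
\begin{enumerate}
\item $q$ has the lifting property.
\item $\pi$ has a lifting for some quotient presentation of $Z$.
\item For each exceptional prime divisor $E$ of $\pi$, the set $P_E$ contains a lattice point.
\end{enumerate}
If these conditions hold, then every $\QQ$-Cartier divisor in $\Lambda$ is Cartier.
\end{thm}

The following examples show that the distinctions made above are needed.

\begin{exam}
(i) \emph{Homogeneous liftings need not be equivariant.} The map $\PP^1\to\PP(1,1,2,2)$, $[s:t]\mapsto[0:0:s:t]$, has the homogeneous lifting $(0,0,s,t)$. It has no equivariant one, since $\alpha\colon\ZZ\to\ZZ$ would satisfy $\alpha(2)=1$.

(ii) \emph{Linearity cannot be omitted from Definition \ref{gp}.} Let $X$ be the quotient of $\KK^4$ by $\KK^*$ acting with weights $(1,1,-1,-1)$, and let $f$ map $\PP^1$ to the singular point. Then $F=(s,t,0,0)$ is a lifting which is not closed. Compose $\phi_F$ with the automorphism of $\Div(\PP^1)$ which exchanges two points and fixes all others. The result satisfies \ref{gp}(i) and (ii). It violates (iii) on the pencil spanned by the first two coordinates.

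(iii) \emph{The class $o(\phi)$ can be non-zero.} Let $f$ be the inclusion of the torus into the cone $z_3^2=z_1z_2$. Restriction of divisors is a geometric pullback. There is no lifting to the Cox presentations, because $z_1$ is a square in the Cox ring of the cone, but not on the torus.

(iv) \emph{Theorem \ref{klt} fails for log canonical $X$.} Let $\mu_2$ act on an elliptic curve $C$ by a translation of order two. Let $S$ be the affine cone over $C$ for an ample bundle coming from $C/\mu_2$, and let $\wt S\to S$ be its resolution by the total space of the dual bundle. Let $\mu_2$ act on $\KK$ by the sign. Then $X:=(S\times\KK)/\mu_2$ is log canonical, and $S\times\KK\to X$ is a quotient presentation. The action on $\wt S\times\KK$ is free, so $(\wt S\times\KK)/\mu_2\to X$ is a resolution. It has the lifting $\wt S\times\KK\to S\times\KK$. But the affine line $(\{\text{vertex}\}\times\KK)/\mu_2\to X$ has no lifting, since $\KK\to\KK/\mu_2$ has no section.
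\end{exam}

\section{The Proofs of Theorems \ref{main}, \ref{local} and \ref{klt}}
We first show that a linear map is determined, up to a unit, by the divisors of its values.

\begin{lemma}\label{rigid}
Let $V$ be a $\KK$-vector space, and let $\lambda,\mu\colon V\to\Qf'^w$ be linear maps with $\div\lambda(s)=\div\mu(s)$ for all $s\in V$. If $\lambda\ne0$, then $\mu=c\lambda$ for a unique $c\in\Of(X')^*$.
\end{lemma}

\begin{proof}
Choose $s_0$ with $\lambda(s_0)\ne0$. Then $c:=\mu(s_0)/\lambda(s_0)$ is a unit by \eqref{seq}. For $s\in V$, consider the rational functions $a=\lambda(s)/\lambda(s_0)$ and $b=\mu(s)/\mu(s_0)$. Applying the hypothesis to $s-ts_0$, we get $\div(a-t)=\div(b-t)$ for all $t\in\KK$. If $a$ is constant, the choice $t=a$ gives $b=a$. Otherwise $a-t$ has a zero divisor for infinitely many $t$. Then $a-b$ vanishes along infinitely many prime divisors, and again $b=a$.
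\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be a homogeneous lifting. Then $\phi_F$ is additive and satisfies \ref{gp}(i) and (ii). Given $D\in\Lambda$, choose $s_0\in\Qf^\times$ with $\div s_0=D$, so that $\Rf_\xi^{[D]}=s_0\Of_X(D)_\xi$. Choose $s_0'\in\Qf'^\times$ of degree $\alpha([D])$. Then \ref{gp}(iii) holds with $D'=\div s_0'$ and $\lambda(a)=F^*(s_0a)/s_0'$.

Now let $\phi$ be a geometric pullback with values in $\Lambda'\cup\{\infty\}$. The classes $[D]$ with $\phi(D)\ne\infty$ form a monoid $\Gamma$ which generates $A_\phi$. For $w\in\Gamma$, let $\Lf_w$ be the set of $\KK$-linear maps
\[
\lambda\colon\Rf_\xi^w\to\Qf'^{[\phi](w)}\quad\text{with}\quad\div\lambda(s)=\phi(\div s)\text{ for all }s\ne0 .
\]
For $[D]=w$, the divisor $D'$ in \ref{gp}(iii) lies in $\Lambda'$. Reversing the preceding computation therefore shows that $\Lf_w$ is not empty. By Lemma \ref{rigid}, the group $\Of(X')^*$ acts simply transitively on $\Lf_w$. In particular, an element of $\Lf_w$ is determined by any one of its non-zero values.

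We claim that for $\lambda\in\Lf_v$ and $\mu\in\Lf_w$ there is a unique $\kappa\in\Lf_{v+w}$ with
\begin{equation}\label{product}
\kappa(st)=\lambda(s)\mu(t)\qquad\text{for all }s\in\Rf_\xi^v,\ t\in\Rf_\xi^w .
\end{equation}
Choose $s_0,t_0$ with $\lambda(s_0)\mu(t_0)\ne0$. Since $\phi$ is additive, exactly one $\kappa\in\Lf_{v+w}$ satisfies \eqref{product} at $(s_0,t_0)$, and the two sides of \eqref{product} always have the same divisor. Lemma \ref{rigid}, applied in the variable $t$, gives \eqref{product} at all pairs $(s_0,t)$. If $\mu(t)\ne0$, a second application in the variable $s$ gives it at all pairs $(s,t)$. If $\mu(t)=0$, both sides vanish. This proves the claim.

Put $\lambda\cdot\mu:=\kappa$. Evaluating on products shows that $\Lf:=\coprod_{w\in\Gamma}\Lf_w$ becomes a commutative cancellative monoid. Its neutral element is $f^*$, which lies in $\Lf_0$ by \ref{gp}(i). Its group of fractions is an extension
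\[
1\longrightarrow\Of(X')^*\longrightarrow\Lf^{\rm gp}\longrightarrow A_\phi\longrightarrow0,
\]
whose fibre over $w\in\Gamma$ is $\Lf_w$. We define $o(\phi)$ to be the class of this extension. Its splittings correspond to the families $\lambda_w\in\Lf_w$, $w\in\Gamma$, with $\lambda_v\cdot\lambda_w=\lambda_{v+w}$.

A homogeneous lifting with $\phi_F=\phi$ gives such a family, and $F^*$ vanishes in all degrees outside $\Gamma$. Conversely, given a family, let $F^*\colon\Rf_\xi\to\Qf'$ be $\lambda_w$ in degree $w\in\Gamma$ and zero in the other degrees. If $s,t\neq0$ are homogeneous and $\deg s\notin\Gamma$, then $\phi(\div st)=\infty$, so $F^*(st)=0$. Together with \eqref{product}, this shows that $F^*$ is a ring homomorphism. It extends $\lambda_0=f^*$, and it maps $\Rf(U)$ into $\Rf'(f^{-1}U)$ by \ref{gp}(ii). Hence the homogeneous liftings with $\phi_F=\phi$ correspond to the splittings, and (ii) follows.

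If $\Of(X')^*=\KK^*$, this group is divisible. So $o(\phi)=0$, and every character of $A_\phi$ extends to $A$. This gives (i). Finally, $F^*$ is non-zero exactly in the degrees $w\in\Gamma$, and there its values have degree $[\phi](w)$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Write $x=x_E$. It is a specialisation of $\xi$.

(i) Let $D\in\Lambda_\xi$. The module $\Of_X(D)_x$ generates $\Of_X(D)_\xi=\Of_{X,\xi}$, so it contains a unit $a$ of $\Of_{X,\xi}$. Applying \eqref{ineqs} to $D+\div a$ gives $\ell(D)\ge-\ord_Ef^*a$ on $P_E$. The same argument for $-D$ gives an upper bound. Hence $P_E$ is compact.

If $A_x=A_\xi$, then each $D\in\Lambda_\xi$ has a local equation $a\in\Of^*_{X,\xi}$ at $x$. Applying \eqref{ineqs} to $\pm(D-\div a)$ forces $\ell(D)=\ord_Ef^*a$, and this formula defines a lattice point of $P_E$. As $A_\xi$ is finitely generated, all its classes are Cartier on one open neighbourhood $U$ of $\xi$. Only finitely many $E$ miss $f^{-1}U$.

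(ii) Suppose that $\ell$ satisfies \eqref{eqs} and the listed inequalities, and let $D=\div s$ lie in $\Lambda_\xi\cap\Lambda_x^+$. Write $s=\sum c_jm_j$, where $c_j\in\Of_{X,x}$ and the $m_j$ are monomials in the $s_i$ of the same degree as $s$. Then $a_j:=m_j/s$ lies in $\Of_{X,\xi}$, and $1=\sum f^*c_j\,f^*a_j$. Hence, for some $j$, we have $f^*a_j\neq0$ and $\ord_Ef^*a_j\le0$. This $a_j$ is a unit at $\xi$. So $\div m_j\in\Lambda_\xi$, and therefore $\div s_i\in\Lambda_\xi$ for every $s_i$ occurring in $m_j$. We obtain
\[\ell(D)=\ell(\div m_j)-\ord_Ef^*a_j\ge0 .\]

(iii) If $\ell_E\in P_E$ and $D\in\Lambda_\xi$, then $\ell_E(D)=0$ unless $E$ lies in the proper closed subset $f^{-1}|D|$. So the sum is finite. Read coefficient by coefficient, the two conditions on $\Lambda_\xi\to\Div(X')$ in Remark \ref{closed} are exactly \eqref{eqs} and \eqref{ineqs}.

(iv) For a homogeneous lifting, restrict $\phi_F$ to $\Lambda_\xi$. Now let $F$ be arbitrary and $H'$ smooth. The strict henselisation $\Of'$ of $\Of_{X',E}$ is a discrete valuation ring whose normalised valuation $\ord$ extends $\ord_E$. The smooth torsor $q'$ has a section over $\Of'$. Composing it with $F$ gives a homomorphism $\theta\colon\Rf_x\to\Of'$ extending $f^*$, which localises to a homomorphism from $\Rf_\xi$ to the fraction field of $\Of'$. If $\div s\in\Lambda_\xi$, then $s$ is a unit of $\Rf_\xi$, so $\theta(s)\neq0$. By \eqref{seq}, the formula $\ell(\div s):=\ord\theta(s)$ defines a lattice point of $P_E$.
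\end{proof}

For Theorem \ref{klt} we use two known facts in characteristic zero. The first is that the klt property of a pair is preserved in both directions by finite surjective morphisms of normal varieties which are \'etale in codimension one \cite[Proposition 5.20]{KM}. The second is a theorem of Hacon and McKernan \cite[Corollary 1.10 of the arXiv version]{HM}: a resolution of a variety of klt type has a section over every curve. It is stated over $\mathbb C$, and by the Lefschetz principle it holds over every algebraically closed field of characteristic zero. We use it in the following form.
\begin{itemize}
\item[$(*)$] Every morphism from a smooth curve to a variety of klt type factors through any given resolution.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{klt}]
Since $\Of(Z)=\Of(X)$, the variety $Z$ is non-degenerate, so (i) implies (ii). By Theorem \ref{local}(iv), (ii) implies (iii). Assume (iii). For a non-exceptional $E$ the point $x_E$ is regular. So Theorem \ref{local}(i) and (iii) provide a geometric pullback $\psi\colon\Lambda\to\Div(Z)$ for $\pi$. Let $f\colon X'\to X$ be any morphism from a normal variety. We verify the hypotheses on $P_E$ and $A/A_\xi$ in Remark \ref{suff}.

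\emph{Lattice points.} Let $E\subset X'$ be a prime divisor. On a smooth open set $V$ meeting $E$, choose \'etale coordinates $t_1,\dots,t_d$ with $E\cap V=\{t_d=0\}$. Let $\Omega$ be an algebraic closure of $\KK(t_1,\dots,t_{d-1})$. In the geometric generic fibre of $(t_1,\dots,t_{d-1})\colon V\to\KK^{d-1}$, choose a point $c$ over $E$, and let $C$ be the component containing it. Then $C$ is a smooth curve over $\Omega$ which dominates $X'$, and $\ord_c$ extends $\ord_E$. Applying $(*)$ over $\Omega$, we obtain $\gamma\colon C\to Z$ such that $\pi\gamma$ is the composite $C\to X'\to X$.

A divisor $D\in\Lambda_\xi$ vanishes on a neighbourhood $U$ of $\xi$. Thus the Cartier divisor $\psi(D)$ vanishes on $\pi^{-1}U$, and it can be pulled back by $\gamma$. By \ref{gp}(i) and (ii) for $\psi$, the map $\ell(D):=\ord_c\gamma^*\psi(D)$ is a lattice point of $P_E$.

\emph{Torsion.} We show that $A/A_y$ is torsion free for every $y\in X$; this also proves the last assertion. Suppose not. Then there are $D\in\Lambda$, a prime $r$, an affine open set $U$ and a closed point $x\in U$ such that $rD=\div a$ on $U$, while $D$ is not Cartier at $x$. Let $U_1$ and $Z_1$ be the normalisations of $U$ and $\pi^{-1}U$ in the $\mu_r$-extension $\KK(X)(a^{1/r})$.

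The cover $U_1\to U$ is \'etale in codimension one. It is not \'etale over $x$, since $\Of(D)$ is one of its eigensheaves. As $r$ is prime, $\mu_r$ fixes a point $x_1$ over $x$. On the other hand, $\div\pi^*a=r\psi(D)$ on the smooth variety $\pi^{-1}U$. Hence $Z_1\to\pi^{-1}U$ is \'etale, and $\mu_r$ acts freely on $Z_1$.

Let $\mu_r$ act on $\KK$ by multiplication. Then
\[\wt W:=(Z_1\times\KK)/\mu_r\longrightarrow W:=(U_1\times\KK)/\mu_r\]
is a resolution. A klt boundary on $U$ pulls back to an invariant klt boundary on $U_1\times\KK$, which descends to $W$. So $W$ is of klt type. By $(*)$, the affine line $C_1:=(\{x_1\}\times\KK)/\mu_r\to W$ lifts to $\wt W$. Since $C_1$ is simply connected, it lifts further to the \'etale cover $Z_1\times\KK$. The second component of this lifting is a section of $\KK\to\KK/\mu_r$, which is impossible.
\end{proof}

\section{Application to Non-Normal Toric Varieties}
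From now on a \emph{toric variety} is any variety $X$ with an action of a torus $\TT$ and an equivariant open embedding $\TT\subset X$. It may be non-normal or degenerate, and it need not be covered by invariant affine open sets. An isomorphism is \emph{toric} if it restricts to a group isomorphism of the tori.

\begin{thm}\label{iso}
The tori of any two toric structures on a variety $X$ are conjugate in the automorphism group of $X$. Consequently, toric varieties with isomorphic underlying varieties admit a toric isomorphism.
\end{thm}

We lift both structures to one Cox presentation of the normalisation, and construct the conjugating automorphism there by a sequence of limits. The first lemma ensures that these limits descend to $X$.

Let $\nu\colon Y\to X$ be the normalisation. For a finite subscheme $Z\subset Y$, let $\overline Z\subset X$ be its scheme-theoretic image, so that $\Of(\overline Z)\subset\Of(Z)$.

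\begin{lemma}\label{descent}
\begin{enumerate}
\item A morphism $h\colon Y\to X$ factors through $\nu$ if and only if $h|_Z$ factors through $\overline Z$ for every finite subscheme $Z\subset Y$.
\item If $C$ is a variety and $h\colon C\times Y\to X$ is a morphism, then the points $c\in C(\KK)$ for which $h_c$ factors through $\nu$ form a closed set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition is clearly necessary. If it holds, then $h$ is constant on the fibres of $\nu$ over closed points. As $\nu$ is closed and surjective, we get $h=\bar h\nu$ on closed points, with $\bar h$ continuous. Let $x\in X$ be a closed point with maximal ideal $\mathfrak m$, let $\Of':=(\nu_*\Of_Y)_x$, and let $a\in\Of_{X,\bar h(x)}$. Taking $Z=\Spec\Of'/\mathfrak m^n\Of'$, we find $h^*a\in\Of_{X,x}+\mathfrak m^n\Of'$ for all $n$. Krull's intersection theorem for the finite module $\Of'/\Of_{X,x}$ gives $h^*a\in\Of_{X,x}$. So $\bar h$ is a morphism.

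(ii) By (i) it suffices to treat the condition for one $Z$, and we may assume that $\overline Z$ has only one point. As $X$ is separated, the $c$ for which $h_c$ maps all points of $Z$ to a single point form a closed set $C_1$. Locally on $C_1$, the scheme $C_1\times Z$ is mapped into an affine open set $V$. There the condition reads $(h_c|_Z)^*a\in\Of(\overline Z)$ for all $a\in\Of(V)$, and this is closed.
\end{proof}

Let $T_0=\Spec B$ be a torus, and put $\bA:=T_0\times\KK^k$, with points $(b,z)$. Let $\bD\subset\GL_k(\KK)$ be the diagonal torus, and let $\bT:=T_0\times\bD$ act on $\bA$. We view $\GL_k(B)$ as a group of automorphisms of $\bA$ over $T_0$. Its diagonal matrices and the permutation matrices normalise $\bT$.

By a \emph{family} we mean a morphism $g\colon C\times\bA\to\bA$, with $C\subset\KK$ open, all of whose members $g_c$ are automorphisms. The inverses also form a family, since $(c,p)\mapsto(c,g_c(p))$ is \'etale and bijective.

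\begin{prop}\label{conj}
Let $G$ be a group of automorphisms of $\bA$ with the following properties.
\begin{itemize}
\item[(C1)] If all but finitely many members of a family lie in $G$, then all members do.
\item[(C2)] If $g\in\GL_k(B)$ agrees over each finite subscheme of $T_0$ with some element of $G\cap\GL_k(B)$, then $g\in G$.
\end{itemize}
Let $\Phi$ be an automorphism of $\bA$ over $T_0$ such that $G$ contains $\bT$ and $\Phi\bT\Phi^{-1}$. Then these two tori are conjugate in $G$.
\end{prop}

The proof needs a fact about the Gauss decomposition. A matrix $Q$ over a commutative ring whose leading principal minors $p_1,\dots,p_k$ are units can be written as $Q=L\Theta U$. Here $L$ and $U$ are lower and upper unitriangular, and
\[\Theta=\Theta(Q):=\diag(p_1,\,p_2/p_1,\,\dots,\,p_k/p_{k-1}).\]
The following lemma is a variant of the standard weight arguments for the big cell, compare \cite[Section 2.1]{CGP}.

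\begin{lemma}\label{gauss}
Let $O$ be a finite-dimensional commutative $\KK$-algebra, and regard $\GL_k(O)$ as an algebraic group over $\KK$. Let $Q\in\GL_k(O)$ be such that the leading principal minors of $Q$ and of $Q^{-1}$ are units. If a closed subgroup $\Gamma\subset\GL_k(O)$ contains $\bD$ and $Q\bD Q^{-1}$, then it contains $Q\Theta(Q)^{-1}$.
\end{lemma}

\begin{proof}
By Chevalley's theorem \cite[5.1]{Bo}, $\Gamma$ is the stabiliser of a line $\KK v$ in a rational representation of $\GL_k(O)$. Put $v':=Q^{-1}v$. Both $v$ and $v'$ are eigenvectors of $\bD$. Let $n$ and $n'$ be their weights for $\lambda(u)=\diag(u,u^2,\dots,u^k)$.

If $L$ is lower unitriangular, then $\lambda(u)L\lambda(u)^{-1}\to1$ as $u\to0$. So $L$ changes a weight vector only by terms of higher weight. Likewise, an upper unitriangular matrix changes it only by terms of lower weight. Diagonal matrices preserve weights. From $Q=L\Theta U$ we get $L^{-1}v=\Theta Uv'$, that is,
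\begin{equation}\label{weights}
v+(\text{terms of weight}>n)=\Theta v'+(\text{terms of weight}<n').
\end{equation}
Hence $n\le n'$. The same argument for $Q^{-1}$ gives $n'\le n$. Thus $n=n'$, and \eqref{weights} yields $v=\Theta v'$. Therefore $Q\Theta^{-1}v=Qv'=v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conj}]
We may replace $\Phi$ by $g\Phi n$, where $g\in G$ and $n$ are automorphisms over $T_0$ and $n$ normalises $\bT$. We identify the sections of $\bA\to T_0$ with $B^k$, and write $g(0)$ for the image of the zero section under $g$. Put $\delta_u(b,z):=(b,uz)$, and for $w\in B^k$ put $\tau_w(b,z):=(b,z+w(b))$.

\emph{Step 1: we may assume $\Phi(0)=0$.} The group $W:=\{w\in B^k:\tau_w\in G\}$ is a $\KK$-subspace, because $\delta_u\tau_w\delta_u^{-1}=\tau_{uw}$. Choose a complementary subspace $W'$. Put $g_u:=\Phi\delta_u\Phi^{-1}$ for $u\in\KK$, and decompose
\[g_u(0)=s(u)+s'(u),\qquad s(u)\in W,\quad s'(u)\in W'.\]
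Then $s$ and $s'$ are polynomials in $u$ which vanish at $u=1$. For $u\ne0$, the automorphism $h_u:=\tau_{-s(u)}g_u$ lies in $G$. It satisfies $h_1={\rm id}$ and $h_u(0)=s'(u)$.

Suppose $s'\ne0$. Then $s'(u)=(u-1)^dw+(\text{terms of higher order in }u-1)$, with $d\ge1$ and $0\ne w\in W'$. Put $\varepsilon:=(u-1)^d$, and let $J_u$ be the part of $h_u$ which is linear in $z$. For $u\ne0,1$, the element $\delta_\varepsilon^{-1}h_u\delta_\varepsilon$ of $G$ has the form
\[z\longmapsto\varepsilon^{-1}s'(u)+J_uz+\varepsilon\cdot(\text{a polynomial in $u$ and $z$ over }B).\]
This extends to a family over $\KK^*$ whose member at $u=1$ is $\tau_w$. By (C1) we get $w\in W$, a contradiction. Hence $s'=0$, and $\Phi(0)=g_0(0)\in W$. We replace $\Phi$ by $\tau_{-\Phi(0)}\Phi$.

\emph{Step 2: we may assume that $\Phi$ is linear.} This is the classical rescaling trick. Let $P\in\GL_k(B)$ be the linear part of $\Phi$ along the zero section. The elements $(\delta_u^{-1}\Phi\delta_u)\Phi^{-1}=\delta_u^{-1}g_u$ of $G$ extend to a family over $\KK$ whose member at $u=0$ is $P\Phi^{-1}$. By (C1) we may replace $\Phi$ by $P$.

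\emph{Step 3: we may assume $P(1)=1$.} For $t\in T_0$, put $P_t(b):=P(tb)$. Regarding $t$ as an element of $\bT$, we have $P_tP^{-1}=t^{-1}(PtP^{-1})\in G$. Let $G'\subset G\cap\GL_k(B)$ be generated by
\[\bD,\qquad P\bD P^{-1},\qquad\{P_tP^{-1}:t\in T_0\}.\]
For a finite subscheme $Z\subset T_0$, let $G_Z$ be the image of $G'$ in $\GL_k(\Of(Z))$. It is generated by images of irreducible varieties, each containing the identity. Hence it is a closed subgroup \cite[2.2]{Bo}.

For $Z=\{1\}$, the groups $\bD$ and $P(1)\bD P(1)^{-1}$ are maximal tori of $G_Z$, so they are conjugate in $G_Z$. Thus there is an $h\in G'$ such that $n:=h(1)P(1)$ normalises $\bD$. We replace $P$ by $hPn^{-1}$, and define $G'$ and $G_Z$ anew for this matrix.

\emph{Step 4: the conjugating element.} The leading principal minors of $P$ and $P^{-1}$ are now non-zero Laurent polynomials. Choose a one-parameter subgroup $\mu$ of $T_0$ on which the finitely many characters occurring in them have distinct weights. If $p$ is one of these minors and $p^0$ is its term of lowest weight, say $e$, then
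\begin{equation}\label{initial}
u^{-e}p(\mu(u)b)\in p^0(b)+uB[u],\qquad p^0\in B^*.
\end{equation}
Let $p_1,\dots,p_k$ be the minors belonging to $P$, and put
\[\Theta^0:=\diag(p_1^0,\,p_2^0/p_1^0,\,\dots,\,p_k^0/p_{k-1}^0)\in\GL_k(B).\]

Fix a finite subscheme $Z\subset T_0$, and put $Q_u:=P_{\mu(u)}|_Z$. By \eqref{initial}, the leading principal minors of $Q_u$ and $Q_u^{-1}$ are units of $\Of(Z)$ for all but finitely many $u$. Moreover $Q_u\in G_Z\cdot P|_Z$, so $Q_u\bD Q_u^{-1}\subset G_Z$. Lemma \ref{gauss} gives $Q_u\Theta(Q_u)^{-1}\in G_Z$, and hence
\[P|_Z\,\Theta(Q_u)^{-1}\,\bD\subset G_Z .\]
Again by \eqref{initial}, there is a one-parameter subgroup $d(u)$ of $\bD$ such that $\Theta(Q_u)^{-1}d(u)$ extends regularly to $u=0$, with value $(\Theta^0)^{-1}|_Z$. As $G_Z$ is closed, it contains the restriction of $g:=P(\Theta^0)^{-1}$.

The matrix $g$ does not depend on $Z$. So $g\in G$ by (C2). Since $\Theta^0$ normalises $\bT$, we have $g\bT g^{-1}=P\bT P^{-1}$.
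\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
The actions of the two tori $\TT_1$ and $\TT_2$ lift to the normalisation $Y$, and each makes it a normal toric variety. Fix one Cox presentation $\wt Y=\Spec_Y\Rf$. Applying Lemma \ref{cox} twice, we obtain
\[S=\Rf(Y)=B[z_1,\dots,z_k]=B[z_1',\dots,z_k'],\]
where the numbers of variables agree by dimension. Use the $z_i$ to identify $\Spec S$ with $\bA$, and let $\Phi$ be the automorphism over $T_0=\Spec B$ with $\Phi^*z_i'=z_i$. The translations of $T_0$ are the automorphisms which multiply each unit of $B$ by a constant, so they do not depend on the toric structure. Hence the two tori given by Lemma \ref{cox} are $\bT$ and $\Phi\bT\Phi^{-1}$.

An automorphism of $\bA$ which preserves the grading of $S$ and the open set $\wt Y$ induces an automorphism of $Y$. Let $G$ be the group of those for which the latter descends to an automorphism of $X$. It contains $\bT$ and $\Phi\bT\Phi^{-1}$. We check the hypotheses of Proposition \ref{conj}.

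For (C1), consider a family almost all of whose members lie in $G$. To preserve the grading, and to map $\bA\setminus\wt Y$ into itself, are closed conditions on the parameter. So they hold for all members and their inverses. The family and its inverse then induce morphisms $C\times Y\to Y$. By Lemma \ref{descent}(ii), all their members descend to $X$.

Next, let $g\in\GL_k(B)$ be as in (C2). If $z_i$ and $z_j$ have different degrees, then the $(i,j)$-entry vanishes for every element of $G\cap\GL_k(B)$, and hence for $g$. Thus $g$ preserves the grading. It preserves $\wt Y$, because it does so over each point of $T_0$. Let $p\colon Y\to T_0$ be given by $B\subset\Of(Y)$. For a finite subscheme $Z\subset T_0$, the structure sheaf of $p^{-1}(Z)$ is the part of degree zero of $\Rf\otimes_B\Of(Z)$. Therefore $g$ induces on $p^{-1}(Z)$ the same automorphism as some element of $G$. Every finite subscheme of $Y$ lies in some $p^{-1}(Z)$, so $g$ descends to $X$ by Lemma \ref{descent}(i). The same holds for $g^{-1}$, and thus $g\in G$.

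By Proposition \ref{conj}, the two tori are conjugate in $G$. Passing to $X$, we obtain an automorphism which conjugates $\TT_1$ to $\TT_2$. It maps the open $\TT_1$-orbit onto the open $\TT_2$-orbit. After composing it with an element of $\TT_2$, we may assume that it preserves the neutral elements. It then restricts to a group isomorphism of the tori.
\end{proof}

\end{document}
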